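\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thmintro}{Theorem}
\newtheorem{app}[thmintro]{Application}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\Md}{\text{-}\mathbf{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
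\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Comparison theorems for functor homology with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized comparison theorem of Djament and Touz\'e computes functor homology over an $\Fp$-linear category, with coefficients in a field of characteristic $p$, under a $\Tor$-vanishing condition. We prove a comparison theorem valid for every small additive category and every commutative ring of coefficients, with no vanishing condition and with an optimal range. The Frobenius twists are supplied by the big Witt vectors. Over $\Z$, or over the Witt vectors of a perfect field, this reduces the homology of pullbacks of strict polynomial functors to homological algebra over explicit algebras of finite rank. Over perfectoid rings we obtain a closed formula in terms of classical Schur algebras, which is a non-additive form of B\"okstedt periodicity.
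\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a small additive category and let $k$ be a commutative ring. We write $k[\A]\Md$ for the category of all functors from $\A$ to $k$-modules. Its $\Ext$ and $\Tor$ go under the name of functor homology. When $\A$ is the category $\Proj_R$ of finitely generated projective modules over a ring $R$, functor homology contains the topological Hochschild homology of $R$ \cite{PW}, and it governs the stable homology of $\mathrm{GL}_n(R)$ with polynomial coefficients \cite{DjaR}.

The most effective way to compute it is to compare it with the generic homology of strict polynomial functors \cite{FS}, that is, with their homology after many Frobenius twists. Such a comparison was proved for finite fields by Franjou, Friedlander, Scorichenko and Suslin \cite[Thm 3.10]{FFSS}, see also \cite{Kuhn}. Djament and Touz\'e extended it in their \emph{generalized comparison theorem} \cite[Thm 10.2]{DT}, published in \cite{DTdm}. Given strict polynomial functors $F$, $G$ and additive functors $\pi:\A^\op\to k\Md$, $\rho:\A\to k\Md$, their theorem identifies $\Tor^{k[\A]}_*(\pi^*F,\rho^*G)$ with a generic $\Tor$. It has three restrictions:
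\begin{enumerate}
\item[(A)] $k$ is an infinite perfect field of characteristic $p$,
\item[(B)] $\A$ is $\Fp$-linear,
\item[(C)] the higher additive $\Tor$ between certain Frobenius twists of $\pi$ and $\rho$ vanish in the range considered.
\end{enumerate}
The removal of (B) and of (C) is raised as a problem in the introduction of \cite{DTdm}. The characteristic assumption in (A) is built into the statement, since strict polynomial functors over $\Z$ have no Frobenius twist. With integral coefficients, the results known to us are computations for specific functors \cite{Bok,FP} and comparisons with polynomial functors of large Eilenberg--Mac Lane degree \cite{Pir,DjaExt}.

In this article we prove comparison theorems with integral coefficients. A strict polynomial functor is a functor on which matrices with entries in the affine line act algebraically. We replace the affine line by the ring scheme $\W$ of big Witt vectors. This ring scheme has Frobenius endomorphisms $\varphi_m$ for all $m\ge1$, and they are defined over $\Z$.

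\subsection{The main results}
A \emph{Witt functor} on $\A$ is a functor $\A\to k\Md$ whose action on morphisms is extended algebraically to $\A\otimes\W$ (definition \ref{def-witt}). All tensor products $\rho_1^*G_1\otimes_k\dots\otimes_k\rho_r^*G_r$, with $\rho_i$ additive and $G_i$ strict polynomial, are Witt functors. Witt functors split into homogeneous components of various weights. They have their own homology, denoted by $\Tor^{\W\A}$ and $\Ext_{\W\A}$. If the morphism groups of $\A$ have torsion, this homology is defined after resolving $\A$, see section \ref{subsec-homology}.

Witt functors have Frobenius twists $G^{(m)}$, given by $G^{(m)}(f)=G(\varphi_mf)$. Our indexing is multiplicative, so that $G^{(p)}$ lifts the usual first Frobenius twist. Given positive integers $d$ and $N$, we also define a Witt functor $F^\dag$ by
\begin{equation}\label{eq-dag}
F^\dag(a)=F(a^{\oplus dN}),\qquad F^\dag(f)=F(\varphi_1f\oplus\varphi_2f\oplus\dots\oplus\varphi_{dN}f).
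\end{equation}
Let $q(N)$ denote the least positive integer which does not divide $N$. Our first theorem puts no condition on $\A$ or on $k$.

\begin{thmintro}[Integral strong comparison]\label{thm-1}
Let $k$ be a commutative ring and let $\A$ be a small additive category. Let $F$, $G$, $H$ be Witt functors on $\A$ of weights at most $d$, with $F$ contravariant. If $d<q(N)$, the comparison maps
\begin{align*}
\Tor_*^{k[\A]}(F,G)&\to\Tor_*^{\W\A}(F^\dag,G^{(N)}),\\
\Ext^*_{\W\A}(G^{(N)},H^\dag)&\to\Ext^*_{k[\A]}(G,H)
\end{align*}
are $(2q(N)-1)$-connected. This range is optimal for every $N$.
\end{thmintro}

In each degree, the comparison maps are therefore isomorphisms as soon as $N$ is sufficiently divisible.

In the theorem of Djament and Touz\'e, the category $\A$ enters the answer only through tensor products of additive functors. Our second theorem has the same feature. Call a ring $k$ a \emph{perfect $\lambda$-ring} if it is torsion-free and is equipped with automorphisms $\psi^m$, $m\ge1$, such that $\psi^m\psi^n=\psi^{mn}$ and $\psi^p(x)\equiv x^p \bmod p$ for all primes $p$. Examples are $\Z$, the rings $\Z[\zeta_n,1/n]$, and the $p$-typical Witt vectors of a perfect $\Fp$-algebra. For a positive rational number $r$, let $v^{(r)}$ be the base change of a $k$-module $v$ along $\psi^r$.

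Given $\pi$ and $\rho$ with flat values, let $T_m$ be a simplicial flat $k$-module which represents the derived tensor product of the additive functors $\pi$ and $\rho^{(m/N)}$. Its homotopy groups are $\Tor_*^{k\otimes\A}(\pi,\rho^{(m/N)})$. We define a simplicial Witt functor on $\Proj_\Z$ by
\begin{equation}\label{eq-ddag}
F^\ddag(u)=F\Big(\bigoplus_{1\le m\le dN}T_m\otimes (u^\vee)^{(m)}\Big).
\end{equation}

\begin{thmintro}[Integral generalized comparison]\label{thm-2}
Let $k$ be a perfect $\lambda$-ring and let $\A$ be a small additive category. Let $\pi:\A^\op\to k\Md$ and $\rho:\A\to k\Md$ be additive functors with flat values, and let $F$, $G$ be strict polynomial functors over $k$ of degrees at most $d$. If $d<q(N)$, there is a $(2q(N)-1)$-connected map, natural in $F$ and $G$:
\[\Tor_*^{k[\A]}(\pi^*F,\rho^*G)\to\Tor_*^{\W\Proj_\Z}(F^\ddag,G^{(N)}).\]
\end{thmintro}

The target is a hyper-$\Tor$ over $k$-algebras which are free of finite rank and independent of $\A$ (example \ref{ex-schur}). Formula \eqref{eq-ddag} is an integral version of the formula of \cite[Section 10.1]{DT}, and conditions (B) and (C) have no counterpart.

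\subsection{A closed formula over perfectoid rings}
Over a field, generic homology can be expressed without any Frobenius twist, by a theorem of Cha\l upnik \cite{Cha}, see also \cite{TouNew}. We show that the resulting formula for functor homology remains true in mixed characteristic, if perfect fields are replaced by perfectoid rings in the sense of \cite[Def 3.5]{BMS1}. A typical example is the ring of integers of $\mathbb{C}_p$.

Let $T$ be the graded $k$-module which is free of rank one in each even nonnegative degree and zero elsewhere. The strict polynomial functor $G_T(v)=G(T\otimes_kv)$ is graded by the action of the multiplicative group on $T$, and we regard it as a complex with zero differential. A morphism of complexes is a \emph{$p$-equivalence} if $p$ acts invertibly on the homology of its cone. The decoration $\Gamma\Proj_k$ refers to strict polynomial functors.

\begin{thmintro}\label{thm-3}
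Let $k$ be a perfectoid ring with no finite residue field, and let $F$, $G$, $H$ be strict polynomial functors over $k$.
\begin{enumerate}
\item Let $\A$ be a small additive $k$-linear category, and let $\pi$, $\rho$ be $k$-linear functors with flat values, respectively contravariant and covariant. Let $M$ be a simplicial flat $k$-module representing $\pi\Lt_\A\rho$, and put $F_M(v)=F(M\otimes_kv^\vee)$. There is a $p$-equivalence
\[\pi^*F\Lt_{k[\A]}\rho^*G\to F_M\Lt_{\Gamma\Proj_k}G_T.\]
\item If the values of $H$ are $p$-adically complete, there is a graded isomorphism
\[\Ext^*_{k[\Proj_k]}(G,H)\simeq\Ext^*_{\Gamma\Proj_k}(G_T,H),\]
where the right hand side carries the total degree.
\end{enumerate}
Both maps are natural in the strict polynomial functors.
\end{thmintro}

In degree one and for $\A=\Proj_k$, this is B\"okstedt periodicity \cite[Thm 6.1]{BMS2}. For a field, assertion (2) is \cite[Cor 11.2]{DT}. Our proof takes as input the periodicity theorem and the computation of $\Ext^*(\Gamma^*,S^*)$ over a field. Here is a sample consequence, proved in section \ref{sec-applic}.

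\begin{app}\label{app-weyl}
Let $k$ be as in theorem \ref{thm-3}. Let $W_\lambda$ and $S_\mu$ be the Weyl and Schur functors with characters $s_\lambda$ and $s_\mu$. Then $\Ext^*_{k[\Proj_k]}(W_\lambda,S_\mu)$ is a free graded $k$-module with Poincar\'e series $\sum_\nu g_{\lambda\mu\nu}\,s_\nu(1,t^2,t^4,\dots)$, where the $g_{\lambda\mu\nu}$ are the Kronecker coefficients.
\end{app}

We do not obtain a formula in terms of classical Schur algebras over $\Z$. There our answer involves the larger algebras of example \ref{ex-schur}.

\subsection{Organization of the paper}
Section \ref{sec-witt} introduces Witt functors. Section \ref{sec-stable} shows that their standard projectives approximate those of $k[\A]\Md$ in a stable range. Over finite fields, approximations of this kind appear in \cite{Kuhn} and \cite[Section 11]{Kal}. The combination of the augmentation filtration with the estimates of Dold and Puppe follows \cite{Pir,DjaExt}. Theorem \ref{thm-1} is proved in section \ref{sec-strong}, independently of \cite{FFSS}.

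Section \ref{sec-gen} deduces theorem \ref{thm-2}, by the method of simplicial resolutions of \cite[Sections 9 and 10]{DT}. Section \ref{sec-perfectoid} proves theorem \ref{thm-3}. Its formality argument combines the double bar construction, used by Touz\'e to build universal classes \cite{TouUniv}, with the technique of even $E_2$-cells from homotopy theory \cite{CM,Lur}. Section \ref{sec-applic} contains two applications.

\subsection{Some general notations and terminology}
\begin{itemize}
\item Unadorned tensor products are over $\Z$, except in section \ref{sec-perfectoid}. The dual of a module $v$ is $v^\vee$. We freely replace $\Proj_R$ by its subcategory of free modules, which does not change the functor categories.
\item A complex \emph{starts in degree $c$} if its homology vanishes in degrees less than $c$. A map is \emph{$e$-connected} if it is bijective on (co)homology in degrees less than $e$, and in degree $e$ is surjective on homology, resp. injective on cohomology. For chain complexes, this means that the cone starts in degree $e+1$.
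\item A strict polynomial functor $G$, homogeneous of degree $d$, is a $k$-linear functor on the Schur category $\Gamma^d\Proj_k$. General ones are finite direct sums of these. We extend $G$ to all $k$-modules by $G(X)=\Gamma^d(\Hom_k(-,X))\otimes_{\Gamma^d\Proj_k}G$. This commutes with filtered colimits and with base change. We put $\rho^*G=G\circ\rho$.
\end{itemize}

\section{Witt functors}\label{sec-witt}

\subsection{Distributions on Witt vectors}
We refer to \cite[Section 1]{Hes} for big Witt vectors. For a commutative ring $R$, the additive group of $\W(R)$ is $1+tR[[t]]$, and the Teichm\"uller representatives are $[b]=(1-bt)^{-1}$. The Frobenius maps $\varphi_m:\W(R)\to\W(R)$ and the ghost maps $w_m:\W(R)\to R$ are natural ring morphisms. They satisfy $\varphi_m[b]=[b^m]$ and $w_1\varphi_m=w_m$.

Given an abelian group $U$ and $n\ge0$, we define an abelian group $D^n(U)$ by a universal property. A morphism $D^n(U)\to X$ is a family of maps of sets
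\[\theta:U\otimes\W(R)\to X\otimes R,\]
natural in $R$, such that $\theta([b]z)=b^n\theta(z)$. If $U$ is free of finite rank, the Teichm\"uller action grades the coordinate ring of the group scheme $U\otimes\W$, and $D^n(U)$ is the dual of its component of weight $n$. It is free of finite rank. In general, $D^n(U)$ is the colimit of the $D^n(L)$ over the maps $L\to U$ with $L$ free of finite rank. In particular $D^n$ preserves filtered colimits and torsion-free groups.

The addition of $\W$ makes $D(U)=\bigoplus_nD^n(U)$ a commutative graded ring, with $D^0(U)=\Z$ and $D(U\oplus U')=D(U)\otimes D(U')$. The multiplication of $\W$ gives associative maps $D^n(U)\otimes D^n(U')\to D^n(U\otimes U')$. Evaluation at the point $u\otimes1$ defines an element $\delta^n(u)\in D^n(U)$, and
\begin{equation}\label{eq-delta}
\delta^n(u+u')=\sum_{i+j=n}\delta^i(u)\delta^j(u').
\end{equation}
Let $J\subset D(U)$ be the ideal of elements of positive weight. For $n>0$, the map $\delta^n$ is additive modulo $J^2$.

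\begin{lm}\label{lm-gr}
Let $U$ be torsion-free, and let $U_n$ be a copy of $U$ placed in weight $n$. The maps $\delta^n$ induce a natural isomorphism $S^j(\bigoplus_{n\ge1}U_n)\simeq J^j/J^{j+1}$.
\end{lm}
\begin{proof}
Filtered colimits and the formula for $D(U\oplus U')$ reduce us to $U=\Z$. The coordinate ring of $\W$ is the Hopf algebra of symmetric functions, the coefficient of $t^n$ being the complete function $h_n$. The Hall inner product identifies this Hopf algebra with its graded dual \cite[I.5, Ex 25]{Mac}. The form $\delta^n(1)$ sends a function $f$ of weight $n$ to $f(1,0,0,\dots)=\langle f,h_n\rangle$. Hence $D(\Z)$ is the polynomial ring on the $\delta^n(1)$, $n\ge 1$.
\end{proof}

\subsection{The category of Witt functors}
\begin{defi}\label{def-witt}
A \emph{Witt functor of weight $n$} on $\A$ is a family of $k$-modules $F(a)$ together with functors
\[\A\otimes\W(R)\to(k\otimes R)\Md,\qquad a\mapsto F(a)\otimes R,\]
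compatible with base change in $R$, and such that $F([b]f)=b^nF(f)$. A \emph{Witt functor} is a finite direct sum of Witt functors of various weights.
\end{defi}

Let $D^n\A$ be the $k$-linear category with the same objects as $\A$ and with morphisms $k\otimes D^n(\A(a,b))$. By the universal property of $D^n$, Witt functors of weight $n$ are the $k$-linear functors $D^n\A\to k\Md$. They form an abelian category, with \emph{standard projectives} $k\otimes D^n(\A(a,-))$. Restriction along $\delta^n:k[\A]\to D^n\A$ gives the underlying ordinary functor.

The homogeneity condition only singles out a direct summand. Indeed, the morphisms $[b]\id_a$ are central, and an action of the multiplicative monoid scheme is the same as a nonnegative grading. For the same reason, a Witt functor on $\A^t$ splits into components of \emph{multiweights} $(n_1,\dots,n_t)$, which are modules over $D^{n_1}\A\otimes_k\dots\otimes_kD^{n_t}\A$. Such a component is constant in the $j$-th variable if $n_j=0$. If $n_j>0$, it vanishes when the $j$-th variable is zero.

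Witt functors are stable under tensor products and under restriction along additive functors. The twist $F^{(m)}$ has the same underlying functor as $F$, because $\varphi_m(1)=1$. Its weights are those of $F$ multiplied by $m$.

\begin{ex}
Let $\rho:\A\to k\Md$ be additive and let $G$ be strict polynomial, homogeneous of degree $n$. Then $\rho^*G$ is a Witt functor of weight $n$, on which $\A\otimes\W(R)$ acts through $w_1:\A\otimes\W(R)\to\A\otimes R$.
\end{ex}

\begin{ex}\label{ex-schur}
Let $\A=\Proj_\Lambda$ for a ring $\Lambda$. The standard projective of weight $n$ attached to $\Lambda^r$ is the direct sum of the functors $k\otimes D^{\mu_1}\otimes\dots\otimes D^{\mu_r}$ with $\sum\mu_i=n$. At most $n$ of the $\mu_i$ are nonzero, so the one attached to $\Lambda^n$ is a generator. Thus Witt functors of weight $n$ are the modules over $k\otimes D^n(M_n(\Lambda))$. This algebra is free of finite rank over $k$ if $\Lambda$ is so over $\Z$.
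\end{ex}

\subsection{Homology of Witt functors}\label{subsec-homology}
We say that $\A$ is \emph{torsion-free} if its morphism groups are. In this case we put
\[F\Lt_{\W\A}G=\bigoplus_nF_n\Lt_{D^n\A}G_n,\]
where $F_n$ and $G_n$ are the components of weight $n$. We define $\RHom_{\W\A}$ in the same way.

For a general $\A$ we use a resolution. Iterating the free abelian group comonad on morphism groups gives a simplicial $\Z$-linear category over $\A$. Let $\A_i$ be the category of matrices over its $i$-th term; its objects are the finite tuples of objects of $\A$. Then $\A_\bullet$ is a simplicial torsion-free additive category with a constant set of objects. It is augmented to the category of matrices over $\A$, which is equivalent to $\A$, and the augmentation is a weak equivalence on morphism groups. We put
\[F\Lt_{\W\A}G=\operatorname{hocolim}_i\,F\Lt_{\W\A_i}G.\]
In other words, we take derived tensor products over the simplicial categories $D^n\A_\bullet$. We define $\RHom_{\W\A}$ by the corresponding homotopy limit. The (co)homology of these complexes is denoted by $\Tor^{\W\A}_*$ and $\Ext_{\W\A}^*$.

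The two definitions agree if $\A$ is torsion-free. Indeed, the standard resolution of a free abelian group is a homotopy equivalence, so $D^n$ sends the standard resolution of a torsion-free group to a resolution, by passage to filtered colimits. It remains to compare bar complexes. Similarly, since $k[-]$ preserves weak equivalences, for every $\A$ we have
\begin{equation}\label{eq-resol}
F\Lt_{k[\A]}G\simeq\operatorname{hocolim}_i\,F\Lt_{k[\A_i]}G.
\end{equation}

Projecting onto the pairs of components of equal weights, and then using the functors $\delta^n$, we obtain a \emph{restriction map} $F\Lt_{k[\A]}G\to F\Lt_{\W\A}G$.

\section{A stable approximation of the standard projectives}\label{sec-stable}

The goal of this section is proposition \ref{pr-multi}, which treats the restriction map when one argument is multiadditive. We let $K$ be the simplicial abelian group of reduced chains on the sphere $\Delta^m/\partial\Delta^m$, with $m\ge2$. For $U$ torsion-free and $j\ge1$, we recall from \cite[Satz 12.1]{DP} that
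\begin{equation}\label{eq-DP}
S^j(K\otimes U)\text{ starts in degree }m+2j-2.
\end{equation}
We write $\aug(U)$ for the augmentation ideal of the group ring $\Z[U]$.

\begin{pr}\label{pr-key}
Let $n\ge1$, $q=q(n)$ and $m\ge2q$. For every torsion-free group $U$, the cone of
\[\delta^n:\aug(K\otimes U)\to D^n(K\otimes U)\]
starts in degree $m+2q-1$.
\end{pr}
\begin{proof}
We may assume that $U=\Z^r$. By \eqref{eq-delta}, the $\delta^i$ assemble into a ring morphism $\Z[U]\to\prod_iD^i(U)$, whose component of weight zero is the augmentation. So $\delta^n$ maps $\aug^j$ into the part $J^j_n$ of weight $n$ of $J^j$. By lemma \ref{lm-gr}, the map induced on the $j$-th layers has the form
\begin{equation}\label{eq-layer}
S^j(U)\to\bigoplus_\mu\ \bigotimes_iS^{\mu_i}(U_i),\qquad\textstyle\sum\mu_i=j,\quad\sum i\mu_i=n,
\end{equation}
and it is induced by the diagonal of $U$.

Call a summand of the target \emph{mixed} if at least two of the $\mu_i$ are nonzero. Evaluated on $K\otimes U$, a mixed summand starts in degree $2m\ge m+2q$, by \eqref{eq-DP} and the Eilenberg--Zilber theorem. If $j$ does not divide $n$, all summands are mixed. If $j$ divides $n$, there is exactly one other summand, namely $S^j(U_{n/j})$, and the corresponding component of \eqref{eq-layer} is the identity.

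We now evaluate on $K\otimes U$. Every $j<q$ divides $n$, so for these $j$ the map \eqref{eq-layer} is injective with cokernel the sum of the mixed summands. Hence the cone of $\aug/\aug^q\to D^n/J^q_n$ starts in degree $m+2q$. The filtration of $J^q_n$ is finite. As $q$ does not divide $n$, the non-mixed summands of its layers are symmetric powers $S^j$ with $j>q$. So $J^q_n$ starts in degree $m+2q$ as well.

It remains to show that $\aug^q(K\otimes U)$ starts in degree $m+2q-2$. Let $P$ be the reduced free commutative monoid on a wedge of $r$ spheres $\Delta^m/\partial\Delta^m$. The inclusion $P\subset K\otimes U$ is a weak equivalence by the Dold--Thom theorem \cite{DoTh}, hence so is $\Z[P]\to\Z[K\otimes U]$. In each simplicial degree, the latter map is the inclusion of a polynomial ring into a Laurent polynomial ring. It is thus an isomorphism modulo the $q$-th powers of the augmentation ideals, and a weak equivalence between these $q$-th powers. Sending a simplex $x$ of the wedge to $[x]-1$ identifies $S(K\otimes U)$ with $\Z[P]$. Therefore $\aug^q(K\otimes U)$ is weakly equivalent to $\bigoplus_{j\ge q}S^j(K\otimes U)$, and \eqref{eq-DP} concludes.
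\end{proof}

\begin{lm}\label{lm-shift}
Let $\alpha:\A^\op\to k\Md$ be additive and let $C$ be a nonnegatively graded complex in $k[\A]\Md$. Then
\[\alpha\Lt_{k[\A]}C(K\otimes-)\simeq(\alpha\Lt_{k[\A]}C)[m].\]
\end{lm}
\begin{proof}
Let $L$ be a free abelian group of finite rank. The endofunctor $L\otimes-$ of $\A$ is right adjoint to $L^\vee\otimes-$. So the exact functor $X\mapsto X(L\otimes-)$ preserves projectives, and there are isomorphisms, natural in $X$ and $L$:
\[\alpha\otimes_{k[\A]}X(L\otimes-)\simeq\alpha(L^\vee\otimes-)\otimes_{k[\A]}X\simeq L\otimes(\alpha\otimes_{k[\A]}X).\]
Apply them to the terms of $K$ and of a projective resolution of $C$.
\end{proof}

\begin{pr}\label{pr-multi}
Let $\A$ be torsion-free, and let $n_1,\dots,n_t$ be positive multiples of $N$. Let $B$ and $H$ be Witt functors on $\A^t$ of multiweight $(n_1,\dots,n_t)$, with $B$ contravariant and additive in each variable. Then the restriction map
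\[B\Lt_{k[\A^t]}H\to B\Lt_{\W(\A^t)}H\]
is $(2q(N)-1)$-connected.
\end{pr}
\begin{proof}
Put $q=q(N)$, so that $q(n_j)\ge q$. By taking a projective resolution, we may assume that $H$ is the external tensor product of standard projectives $P_j=k\otimes D^{n_j}(\A(x_j,-))$. Let $Q_j=k[\A(x_j,-)]$. The maps $\delta^{n_j}:Q_j\to P_j$ give a composition
\[B\Lt_{k[\A^t]}(Q_1\boxtimes\dots\boxtimes Q_t)\xrightarrow{\ s\ }B\Lt_{k[\A^t]}H\to B\Lt_{\W(\A^t)}H.\]
By the Yoneda lemma, it is the identity of $B(x_1,\dots,x_t)$. So the cone of the restriction map is the suspension of the cone of $s$. We have to show that the cone of $s$ starts in degree $2q-1$.

We replace the $Q_j$ by the $P_j$ one at a time, and we take the tensor product over the $j$-th variable first. This is legitimate because all these functors have flat values. It then suffices to show that $\alpha\Lt_{k[\A]}\mathrm{Cone}(Q_j\to P_j)$ starts in degree $2q-1$ for every additive $\alpha$. The constant summand of $Q_j$ contributes nothing, so we may replace $Q_j$ by $k\otimes\aug(\A(x_j,-))$. Let $C$ be the resulting cone, and take $m\ge2q(n_j)$. Proposition \ref{pr-key} concerns complexes of torsion-free groups, so it shows that $C(K\otimes-)$ starts in degree $m+2q-1$. Lemma \ref{lm-shift} gives the result.
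\end{proof}

\section{The integral strong comparison theorem}\label{sec-strong}

\subsection{Construction of the comparison maps}
Let $F$ be a contravariant Witt functor. The sum maps $a^{\oplus dN}\to a$ induce a morphism of ordinary functors $F\to F^\dag$, where $F^\dag$ is defined by \eqref{eq-dag}. The \emph{comparison map} is the composition
\begin{equation}\label{eq-comp}
F\Lt_{k[\A]}G\to F^\dag\Lt_{k[\A]}G^{(N)}\to F^\dag\Lt_{\W\A}G^{(N)},
\end{equation}
whose second arrow is the restriction map. The comparison map for $\Ext$ is induced by the forgetful functor and by the morphism $H^\dag\to H$ given by the sum maps.

\subsection{Cross-effects}
Let $\Delta:\A\to\A^t$ be the diagonal and let $\Sigma:\A^t\to\A$ be the direct sum. The cross-effect $\cross_tF$ is the sum of the components of $\Sigma^*F$ all of whose weights are positive. So it is a Witt functor, it is exact in $F$, and it vanishes if $t$ exceeds the weights of $F$.

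\begin{lm}\label{lm-devissage}
Let $t\ge1$ and let $F$ be a Witt functor with $\cross_{t+1}F=0$. Then $B=\cross_tF$ is additive in each variable, and there is a distinguished triangle $X\to F\to Y$ of nonnegatively graded complexes of Witt functors such that:
\begin{enumerate}
\item the terms of $X$ are finite direct sums of copies of $\Delta^*B$,
\item $\cross_tH_i(Y)=0$ for all $i$.
\end{enumerate}
The same holds for strict polynomial functors with finite-dimensional values over a field.
\end{lm}
\begin{proof}
The deviation from additivity of $B$ in any variable is $\cross_{t+1}F$. The group $\Si_t$ acts on $\Delta^*B(a)\subset F(a^{\oplus t})$. There is an invariant map $\Delta^*B\to F$, induced by the diagonal or by the sum according to the variance of $F$. Choose a resolution $L_\bullet$ of $\Z$ by finitely generated free $\Z[\Si_t]$-modules. Put $X=L_\bullet\otimes_{\Si_t}\Delta^*B$, and let $Y$ be the cone of $X\to F$. By multiadditivity,
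\[\cross_t(\Delta^*B)(a_1,\dots,a_t)=\bigoplus_{\sigma\in\Si_t}B(a_{\sigma(1)},\dots,a_{\sigma(t)}).\]
The group $\Si_t$ permutes the summands freely, and the summand indexed by the identity maps identically to $\cross_tF$. Hence $\cross_tX\to\cross_tF$ is a quasi-isomorphism.
\end{proof}

\subsection{Proof of theorem \ref{thm-1}}
We fix $G$ and put $q=q(N)$. Let $C(F)$ be the cone of \eqref{eq-comp}. We must show that it starts in degree $2q$. In the first two steps $\A$ is torsion-free.

\subsubsection*{Step 1: multiadditive functors}
Let $F=\Delta^*B$, where $B$ is a multiadditive Witt functor on $\A^t$ of weights at most $d$. We may assume that $B$ has a single multiweight $(e_1,\dots,e_t)$. Then $1\le e_j\le d<q$, so each $e_j$ divides $N$.

The adjunction between $\Delta$ and $\Sigma$ extends to the categories $\A\otimes\W(R)$, hence to the categories $D^n\A$. Its unit and counit are the images under $\delta^n$ of the ordinary ones. Thus the sum-diagonal adjunction isomorphisms \cite[Section 2.4]{DT} hold for Witt functors and commute with the restriction maps. Moreover, twists and the operation $\dag$ commute with $\Delta^*$ and $\Sigma^*$. So \eqref{eq-comp} identifies with the comparison map of the pair $(B,\Sigma^*G)$ on $\A^t$.

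Let $G'$ be a component of $\Sigma^*G$, of multiweight $(b_1,\dots,b_t)$. If some $b_j$ is zero, then $G'$ is constant in the $j$-th variable, while $B$ and $B^\dag$ vanish when this variable is zero. The source and the target of the comparison map of $(B,G')$ are then acyclic.

Assume that all $b_j$ are positive. By multiadditivity,
\[B^\dag=\bigoplus_{1\le m_1,\dots,m_t\le dN}B^{(m_1,\dots,m_t)},\]
where the $j$-th variable is twisted by $\varphi_{m_j}$. Each summand has underlying functor $B$, and all the components of $B\to B^\dag$ are identities. The summand $B^{(m_1,\dots,m_t)}$ has multiweight $(e_1m_1,\dots,e_tm_t)$. Exactly one summand has the same multiweight as $G'^{(N)}$, namely the one with $m_j=b_jN/e_j$. The others contribute nothing to the target. So the comparison map of $(B,G')$ is the restriction map of this summand and $G'^{(N)}$, and proposition \ref{pr-multi} applies.

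\subsubsection*{Step 2: arbitrary Witt functors}
Fix a projective resolution of $G$ in $k[\A]\Md$, a projective resolution of the Witt functor $G^{(N)}$, and a map from the first to the second which lifts the identity. Then $C$ is an exact functor of $F$, and it extends to complexes.

We argue by induction on the least $t\ge0$ such that $\cross_{t+1}F=0$. If $t=0$, then $F$ is constant and \eqref{eq-comp} is the identity of $F(0)\Lt_kG(0)$. If $t>0$, take the triangle of lemma \ref{lm-devissage}. All the functors involved have weights at most $d$. The complex $C(X)$ starts in degree $2q$ by step 1. Each $C(H_i(Y))$ starts in degree $2q$ by induction, hence so does $C(Y)$. Therefore $C(F)$ starts in degree $2q$.

\subsubsection*{Step 3: arbitrary categories}
By \eqref{eq-resol}, the cone $C(F)$ over $\A$ is the homotopy colimit of the cones over the torsion-free categories $\A_i$. These all start in degree $2q$, and so does their homotopy colimit.

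\subsubsection*{Step 4: extensions}
If $H=\Hom_\Z(F,\mathbb{Q}/\Z)$, then $H^\dag=\Hom_\Z(F^\dag,\mathbb{Q}/\Z)$, and the comparison map for $\Ext$ is the Pontryagin dual of the one for $\Tor$. Every $H$ embeds in its double dual, so it has a coresolution by functors of this form, of weights at most $d$. Since $H\mapsto H^\dag$ is exact, the general case follows.

\subsubsection*{Step 5: optimality}
Take $k=\Z$, $\A=\Proj_\Z$ and $d=1$. Let $G=I$ be the inclusion functor and let $F(u)=u^\vee$. Then $\Tor^{\Z[\Proj_\Z]}_{2q-1}(F,G)=\THH_{2q-1}(\Z)=\Z/q$ by \cite{PW,Bok}. We show that $N$ annihilates the target of the comparison map in positive degrees. Since $q$ does not divide $N$, the map is then not injective in degree $2q-1$.

The ghost map $w_N$ defines a morphism from the projective Witt functor $D^N$ to $I^{(N)}$. In the Witt vectors of $R[\varepsilon]/\varepsilon^2$, we have for $z\in\W(R)$ and $b\in R$:
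\[z\cdot(1+b\varepsilon t^N)=1+w_N(z)b\varepsilon t^N,\qquad w_N(1+b\varepsilon t^N)=Nb\varepsilon.\]
By the first formula, sending $x\in U$ to the derivative at the origin along $x\otimes(1+\varepsilon t^N)$ defines a morphism of Witt functors $I^{(N)}\to D^N$. By the second one, the composition $I^{(N)}\to D^N\to I^{(N)}$ is multiplication by $N$. So multiplication by $N$ on $I^{(N)}$ factors through a projective. This completes the proof of theorem \ref{thm-1}.\qed

\section{The integral generalized comparison theorem}\label{sec-gen}

\subsection{Transport to the category of free modules}
In this subsection $k$ is any commutative ring. Let $\pi:\A^\op\to k\Md$ and $\sigma:\A\to k\Md$ be additive functors with flat values. Let $\sigma_\bullet\to\sigma$ be a simplicial resolution by additive functors $\A\to k\Md$. We assume that each $\sigma_i$, viewed as a functor to abelian groups, is a filtered colimit of representable functors.

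Then $M=\pi\otimes_\A\sigma_\bullet$ is a simplicial $(k,k)$-bimodule, with left action coming from $\pi$ and right action coming from $\sigma_\bullet$. For a strict polynomial functor $F$ we put $F_M(v)=F(M\otimes_kv^\vee)$. The next statement is a bimodule version of \cite[Thm 9.9]{DT}.

\begin{pr}\label{pr-transport}
Let $G:\Proj_k\to k\Md$ be a functor, extended to flat modules by filtered colimits. There is an isomorphism in the derived category, natural in $F$ and $G$:
\[\pi^*F\Lt_{k[\A]}\sigma^*G\simeq F_M\Lt_{k[\Proj_k]}G.\]
\end{pr}
\begin{proof}
By Lazard's theorem, $v\mapsto k[\sigma(a)\otimes_kv^\vee]$ is a filtered colimit of standard projectives, and its derived tensor product with $G$ is $G(\sigma(a))$. By associativity of derived tensor products, it suffices to identify $\pi^*F\Lt_{k[\A]}k[\sigma\otimes_kv^\vee]$ with $F_M(v)$, naturally in $v$.

For an additive functor $\tau$ from $\A$ to abelian groups, an element of $\tau(a)$ gives a $k$-linear map $\pi(a)\to\pi\otimes_\A\tau$. Whence a natural map
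\[\pi^*F\otimes_{k[\A]}k[\tau]\to F(\pi\otimes_\A\tau).\]
If $\tau$ is representable, then $k[\tau]$ is projective and this map is the Yoneda isomorphism. If $\tau$ is a filtered colimit of representable functors, it follows that $k[\tau]$ is flat and that the map is bijective. This applies to $\tau=\sigma_i\otimes_kv^\vee$. Since $k[-]$ preserves weak equivalences, $k[\sigma_\bullet\otimes_kv^\vee]$ is a flat resolution of $k[\sigma\otimes_kv^\vee]$, and the result follows.
\end{proof}

\subsection{Proof of theorem \ref{thm-2}}
Let $k$ be a perfect $\lambda$-ring. By Dwork's lemma \cite[Lm 1.1]{Hes}, there is a unique ring morphism $\lambda:k\to\W(k)$ such that $w_m\lambda=\psi^m$ for all $m$. Sending a matrix $f$ over $k$ to the evaluation at $\lambda(f)$ extends $\delta^n$ to a $k$-linear functor $k[\Proj_k]\to D^n\Proj_\Z$.

Thus every Witt functor on $\Proj_\Z$ has an underlying functor on $\Proj_k$, and the restriction map factors through the tensor product over $k[\Proj_k]$. We regard a strict polynomial functor $G$ as the Witt functor $u\mapsto G(k\otimes u)$. The underlying functor of $G^{(N)}$ on $\Proj_k$ is $v\mapsto G(v^{(N)})$. In formula \eqref{eq-ddag}, a matrix $f$ of Witt vectors acts on $(u^\vee)^{(m)}$ by the transpose of $w_m(f)$.

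\subsubsection*{Step 1: construction of the map}
Put $\sigma=\rho^{(1/N)}$, so that $\rho^*G=\sigma^*(G^{(N)})$. Choose a simplicial resolution $\sigma_\bullet\to\sigma$ by direct sums of functors $k\otimes\A(b,-)$. Since $k$ is torsion-free, these are filtered colimits of representable functors. Proposition \ref{pr-transport} gives
\[\pi^*F\Lt_{k[\A]}\rho^*G\simeq F_M\Lt_{k[\Proj_k]}G^{(N)},\qquad M=\pi\otimes_\A\sigma_\bullet.\]
Each term of $M$ is isomorphic to a bimodule $V\otimes k$, where $V$ is a flat left $k$-module, namely a direct sum of values of $\pi$.

For a bimodule $P$, let $T_m(P)$ be its quotient by the relations $xc=\psi^m(c)x$. Then $T_m(M)=\pi\otimes_{k\otimes\A}\sigma_\bullet^{(m)}$. As $\sigma_\bullet^{(m)}$ is a projective resolution of the additive functor $\rho^{(m/N)}$, we may take $T_m=T_m(M)$. Let $F^\ddag_P$ be defined by \eqref{eq-ddag}, with $T_m(P)$ in place of $T_m$. The projections $P\to T_m(P)$ induce $k$-linear maps
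\[P\otimes_kv^\vee\to\bigoplus_{1\le m\le dN}T_m(P)\otimes_k(v^\vee)^{(m)},\]
hence a morphism $F_P\to F^\ddag_P$ of functors on $\Proj_k$. Together with the restriction map, it yields
\[\Theta_P:F_P\Lt_{k[\Proj_k]}G^{(N)}\to F_P^\ddag\Lt_{\W\Proj_\Z}G^{(N)}.\]
Once resolutions of $G^{(N)}$ and a map between them are fixed, $\Theta_P$ is a chain map which is natural in the bimodule $P$. The map of theorem \ref{thm-2} is the totalization of $\Theta_M$.

\subsubsection*{Step 2: connectivity}
It suffices to prove that $\Theta_P$ is $(2q(N)-1)$-connected for $P=V\otimes k$ with $V$ flat. Let $F'(u)=F(V\otimes u^\vee)$, a Witt functor on $\Proj_\Z$ of weights at most $d$. The map $V\to P\to T_m(P)$ is an isomorphism for all $m$, so $F^\ddag_P=F'^\dag$.

Apply proposition \ref{pr-transport} to $\A=\Proj_\Z$, to $\pi(u)=V\otimes u^\vee$, and to $\sigma(u)=k\otimes u$ with its constant resolution. It shows that extension of scalars $\Proj_\Z\to\Proj_k$ and the map $V\to P$ induce a quasi-isomorphism
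\[F'\Lt_{k[\Proj_\Z]}G\to F_P\Lt_{k[\Proj_k]}G^{(N)}.\]
The composition $V\to P\to\bigoplus_mT_m(P)$ is the diagonal of $V$. Therefore this quasi-isomorphism followed by $\Theta_P$ is the comparison map \eqref{eq-comp} of the pair $(F',G)$. Theorem \ref{thm-1} concludes the proof.\qed

\section{Polynomial homology over perfectoid rings}\label{sec-perfectoid}

In this section $k$ is a perfectoid ring with no finite residue field, $\bar k=k/p$, and \emph{unadorned tensor products are taken over $k$}. We first compute the homology of the standard projective strict polynomial functors. We then show that the complex which computes it is formal, and we deduce theorem \ref{thm-3}.

\subsection{Recollections}
We use the following facts.
\begin{enumerate}
\item[(P1)] The ring $k$ is $p$-adically complete. We have $k=W(k^\flat)/\xi$, where $W(k^\flat)$ is the ring of $p$-typical Witt vectors of a perfect $\Fp$-algebra, and $\xi=(\xi_0,\xi_1,\dots)$ is a nonzerodivisor with $\xi_1$ invertible \cite[Lm 3.10, Rk 3.11]{BMS1}.
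\item[(P2)] The homotopy of the $p$-completion of $\THH(k)$ is a polynomial $k$-algebra on a class of degree $2$ \cite[Thm 6.1]{BMS2}. By \cite{PW}, it follows that $\Tor_*^{\bar k[\Proj_k]}(\bar k\otimes-^\vee,\bar k\otimes-)=\THH_*(k,\bar k)$ is isomorphic to $\bar k\otimes T$.
\item[(P3)] Assume that every homothety $u\in k$ acts on one functor by $u^a$ and on another by $u^b$, with $a\ne b$. Then their $\Tor$ and $\Ext$ over $\Proj_k$ vanish. Indeed, homotheties are central, so these modules are annihilated by all the $u^a-u^b$. These elements generate the unit ideal, because the residue fields are infinite.
\end{enumerate}

For free $k$-modules $V$ and $W$ of finite rank, put $X=V\otimes W$ and
\begin{align*}
\K^d(V,W)&=\Gamma^d(V\otimes-^\vee)\Lt_{k[\Proj_k]}\Gamma^d(W\otimes-),\\
\E^d(V,W)&=\Hom_k(\K^d(V^\vee,W^\vee),k).
\end{align*}
We compute $\K^d$ with the bar complex, whose terms are free $k$-modules. Both $\K^d$ and $\E^d$ are complexes of strict polynomial bifunctors of $(V,W)$, of bidegree $(d,d)$. The cohomology of $\E^d(V,W)$ is $\Ext^*_{k[\Proj_k]}(\Gamma^d(W^\vee\otimes-),S^d(V\otimes-))$.

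Let $\D_d$ be the derived $\infty$-category of such bifunctors. The tensor product makes $\D=\prod_d\D_d$ a presentably symmetric monoidal stable $\infty$-category; we call $d$ the weight. The family $\E=(\E^d)$ is the totalization of the cosimplicial commutative algebra whose component of weight $d$ and cosimplicial degree $i$ is
\[\prod_{v_0\to\dots\to v_i}S^d(W\otimes v_0^\vee)\otimes S^d(V\otimes v_i).\]
So $\E$ is an $E_\infty$-algebra in $\D$. The induced product on cohomology is the convolution product. We put $E=H^*\E^1(k,k)$.

\subsection{The cohomology of $\E$}
A complex of $\bar k$-modules is \emph{pseudo-coherent} if it is quasi-isomorphic to a homologically bounded below complex of finitely generated free modules.

\begin{lm}\label{lm-finite}
The complex $\bar k\otimes\K^d(V,W)$ is pseudo-coherent.
\end{lm}
\begin{proof}
Let $F$ and $G$ be strict polynomial functors over $\Fp$ with finite-dimensional values, with $F$ contravariant. By base change they define functors $F_{\bar k}$, $G_{\bar k}$ from $\Proj_k$ to free $\bar k$-modules, and this operation is exact. We prove that $F_{\bar k}\Lt_{\bar k[\Proj_k]}G_{\bar k}$ is pseudo-coherent.

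Pseudo-coherence is preserved by cones and by totalizations of first quadrant bicomplexes with pseudo-coherent columns. It can also be tested on arbitrarily highly connected approximations. So lemma \ref{lm-devissage} and an induction on cross-effects, in each argument, reduce us to diagonals of multiadditive functors.

A multiadditive strict polynomial functor of multidegree $(n_1,\dots,n_t)$ is determined by its value on $(\Fp,\dots,\Fp)$, where scalars act by $b_1^{n_1}\cdots b_t^{n_t}$. Additivity forces the $n_j$ to be powers of $p$. So we may assume that $F$ and $G$ are tensor products of Frobenius twists of $v^\vee$ and of $v$ respectively. By sum-diagonal adjunction and the K\"unneth formula, the complex is then a finite direct sum of tensor products of similar complexes in which $F$ and $G$ have a single factor.

If the two twists differ, such a complex is acyclic by (P3). If they agree, it is the base change of the untwisted complex along a power of the Frobenius of $\bar k$. The untwisted complex has free homology of finite rank by (P2), so it is pseudo-coherent.
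\end{proof}

\begin{lm}\label{lm-residue}
Let $\kappa$ be the quotient of $k$ by a maximal ideal. Then $\kappa$ is an infinite perfect field of characteristic $p$, and restriction along $\Proj_k\to\Proj_\kappa$ induces isomorphisms on the $\Tor$ and $\Ext$ between all functors $\Proj_\kappa\to\kappa\Md$.
\end{lm}
\begin{proof}
By (P1), the maximal ideal contains $p$ and $\kappa$ is a quotient of $k^\flat/\xi_0$. So $\kappa$ is perfect, and the image of $\xi$ in $W(\kappa)$ is $p$ times a unit. Hence $\kappa\simeq k\Lt_{W(k^\flat)}W(\kappa)$, and
\[\kappa\Lt_k\kappa\simeq\kappa\Lt_{W(k^\flat)}W(\kappa)\simeq\kappa\Lt_{k^\flat}\kappa\simeq\kappa.\]
The last step holds because there is no higher $\Tor$ between perfect algebras over a perfect ring \cite[Lm 3.16]{BS}. For a quotient ring with $\Tor^k_i(\kappa,\kappa)=0$ for all $i>0$, the conclusion is the excision theorem \cite[Thm 5.1]{DT}.
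\end{proof}

\begin{pr}\label{pr-cohom}
The graded module $E$ is free of rank one in each even nonnegative degree and zero elsewhere. The product induces an isomorphism of bifunctors
\begin{equation}\label{eq-product}
S^d(X\otimes E)\to H^*\E^d.
\end{equation}
Moreover, the homology of $\bar k\otimes\K^d(V^\vee,W^\vee)$ is degreewise finitely generated projective, and its dual is $\bar k\otimes H^*\E^d(V,W)$.
\end{pr}
\begin{proof}
Over an infinite perfect field and for $V$, $W$ of rank one, \eqref{eq-product} is an isomorphism and $E$ is as stated, by \cite[Cor 11.1]{DT}. Over such a field, the case of arbitrary ranks follows. Indeed, after summing over $d$, both sides turn direct sums in $V$ or in $W$ into tensor products, by sum-diagonal adjunction, the K\"unneth formula and (P3).

We return to $k$ and write $\K=\K^d(V^\vee,W^\vee)$. By lemma \ref{lm-residue}, $\kappa\otimes\K$ has homology in even degrees only, for every residue field $\kappa$. By lemma \ref{lm-finite}, the localization of $\bar k\otimes\K$ at a maximal ideal has a minimal free model, which is therefore concentrated in even degrees. Splitting off the lowest homology module repeatedly, we see that $\bar k\otimes\K$ is quasi-isomorphic to its homology $P$, which is even and degreewise finitely generated projective. So for every $\bar k$-module $Q$ we have
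\[H^*\Hom_k(\K,Q)=P^\vee\otimes_{\bar k}Q.\]

The $p$-adic filtration of $k$ induces a complete filtration of $\E^d=\Hom_k(\K,k)$, with layers $\Hom_k(\K,p^jk/p^{j+1}k)$. These layers have even cohomology. It follows that $H^*\E^d$ is even, and is complete for a filtration with layers $P^\vee\otimes_{\bar k}p^jk/p^{j+1}k$. Consequently, a map from a free $k$-module of finite rank to $H^i\E^d$ is bijective as soon as it induces an isomorphism from its reduction modulo $p$ to $P_i^\vee$.

For $d=1$ and $V=W=k$, this criterion and (P2) give the structure of $E$. As $E$ is even, the map \eqref{eq-product} is well defined. It induces a map $\bar k\otimes S^d(X\otimes E)\to P^\vee$ between degreewise finitely generated projective modules. By lemma \ref{lm-residue}, the fibre of this map at $\kappa$ is the map \eqref{eq-product} of the field $\kappa$, which is bijective. So the map is bijective, and the criterion concludes.
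\end{proof}

\subsection{Formality}
\begin{lm}\label{lm-even}
The complex $\RHom_{\D_d}(\Gamma^d(X),\E^d)$ has no cohomology in odd degrees.
\end{lm}
\begin{proof}
By the Cauchy formula \cite{ABW} and its dual, $S^d(X)$ is filtered by external tensor products of Schur functors, and $\Gamma^d(X)$ by external tensor products of Weyl functors. A tensor product of Schur functors is filtered by Schur functors. So each graded piece of $S^d(X\otimes E)$ is filtered by external tensor products of Schur functors as well. Finally, the derived morphisms from a Weyl functor to a Schur functor form a free module placed in degree zero. These facts hold over $\Z$ \cite[II.4.13, II.4.21 and II.B]{Jan}, hence over $k$ by base change.

By proposition \ref{pr-cohom}, we get $\Ext^i(\Gamma^d(X),H^j\E^d)=0$ if $i>0$ or if $j$ is odd. The lemma follows from the hypercohomology spectral sequence.
\end{proof}

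\begin{pr}\label{pr-formal}
There is an equivalence $S^d(X\otimes E)\to\E^d$ in $\D_d$ which induces the map \eqref{eq-product} on cohomology.
\end{pr}
\begin{proof}
Fix $i\ge0$. A generator of $E^{2i}$ defines a map $X[-2i]\to\E^1$. Let $S$ be the commutative algebra in $\D$ whose component of weight $d$ is $S^d(X)[-2id]$. We extend our map to a morphism of $E_2$-algebras $S\to\E$.

We first give $S$ a cell structure as an augmented $E_2$-algebra. Let $R_1$ be the free $E_2$-algebra on $X[-2i]$. Suppose that $R_{d-1}\to S$ is an equivalence in weights less than $d$, and let $Z_d$ be its fibre in weight $d$. Let $R_d$ be the pushout of
\[k\leftarrow\mathrm{Free}_{E_2}(Z_d)\to R_{d-1}.\]
This leaves the weights less than $d$ unchanged and cones off $Z_d$ in weight $d$. So $R_d\to S$ is an equivalence in weights at most $d$, and $S$ is the colimit of the $R_d$.

Next we identify $Z_d$. The functor $Q$ of derived $E_2$-indecomposables preserves colimits and sends a free algebra to its generators. So the component of weight $d\ge 2$ of $Q(S)$ is $Z_d[1]$. On the other hand, $k\oplus Q(S)[2]$ is the double bar construction of $S$, see \cite[Cor 2.29]{Fra} or \cite[Thm 13.7]{GKRW}. The bar construction of a symmetric algebra on even generators is naturally quasi-isomorphic, as a commutative differential graded algebra, to the exterior algebra on their suspension. The bar construction of the latter is naturally quasi-isomorphic to the divided power algebra on the double suspension, see e.g. \cite{TouBar}. Hence
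\[Z_d\simeq\Gamma^d(X)[2d-2id-3].\]

This is an odd shift of $\Gamma^d(X)$, so every map $Z_d\to\E^d$ is nullhomotopic by lemma \ref{lm-even}. Thus every $E_2$-morphism $R_{d-1}\to\E$ extends to $R_d$. Starting from $R_1$, we obtain the required morphism $S\to\E$.

Finally, $S^d(X\otimes E)$ is the direct sum of the objects $\bigotimes_iS^{\mu_i}(X)[-2i\mu_i]$ with $\sum\mu_i=d$. We map each of them to $\E^d$ by multiplying the morphisms just constructed. The resulting map induces \eqref{eq-product}, so it is an equivalence.
\end{proof}

\subsection{Proof of theorem \ref{thm-3}}
We identify $T$ with the graded dual of $E$. Since $\E^d$ is the derived dual of $\K^d$, the equivalence of proposition \ref{pr-formal} is adjoint to a morphism of $\D_d$:
\[\gamma:\K^d\to\Gamma^d(V\otimes T\otimes W).\]
By the last assertion of proposition \ref{pr-cohom}, $\bar k\otimes\gamma$ is a quasi-isomorphism. So the cone of $\gamma$ has zero derived tensor product with every $\bar k$-module. This applies to the kernel and the cokernel of $p:k\to k$, hence $\gamma$ is a $p$-equivalence.

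Let $G$ be homogeneous of degree $d$. We view the source and the target of $\gamma$ as contravariant functors of $W^\vee$, and we take their derived tensor products with $G$ over $\Gamma^d\Proj_k$. The functors $\Gamma^d(W\otimes v)$ are representable, and $\Gamma^d(V\otimes T\otimes W)$ is a filtered colimit of representable functors. So the Yoneda lemma turns $\gamma$ into a $p$-equivalence of complexes of strict polynomial functors of $V$:
\begin{equation}\label{eq-kan}
\Gamma^d(\Hom_k(-,V))\Lt_{k[\Proj_k]}G\to G_T(V).
\end{equation}
Its source is the value on $G$ of the derived left adjoint of the forgetful functor $\Gamma^d\Proj_k\Md\to k[\Proj_k]\Md$.

Let $F'$ be a nonnegatively graded complex of contravariant strict polynomial functors, homogeneous of degree $d$. Tensoring \eqref{eq-kan} with $F'$ gives a $p$-equivalence
\[F'\Lt_{k[\Proj_k]}G\to F'\Lt_{\Gamma\Proj_k}G_T.\]
By (P3), homogeneous components of different degrees contribute nothing, so this extends to non-homogeneous functors. Now resolve $\rho$ by direct sums of the $k$-linear functors $\A(b,-)$. The two actions of $k$ on $M=\pi\otimes_\A\rho_\bullet$ agree, so $F_M$ is a simplicial strict polynomial functor. Assertion (1) follows from proposition \ref{pr-transport}, with $F'=F_M$.

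For assertion (2), we may assume by (P3) that $G$ and $H$ are homogeneous of degree $d$. Let $C$ be the cone of \eqref{eq-kan}. Since $p$ is invertible on $C$, we have $\RHom(C,H/p^j)=0$ for all $j$. As $H$ is the homotopy limit of the $H/p^j$, we get $\RHom(C,H)=0$. Applying $\RHom(-,H)$ to \eqref{eq-kan} and using the adjunction gives the isomorphism.\qed

\section{Applications}\label{sec-applic}

\subsection{Rings of finite rank}
The next corollary applies to $\Z$ and to the ring of integers of any number field. It is the analogue for these rings of the strong comparison theorem of \cite{FFSS}.

\begin{cor}
Let $\Lambda$ be a commutative ring which is free of finite rank over $\Z$. Let $G$ and $H$ be strict polynomial functors over $\Lambda$ of degrees at most $d$, with $G$ homogeneous of degree $e\ge1$. Let $s\ge d$, $N=\mathrm{lcm}(1,\dots,s)$ and $n=eN$. The $\Lambda$-algebra $\mathcal{S}=\Lambda\otimes D^n(M_n(\Lambda))$ is free of finite rank, and for $i\le2s$ we have
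\[\Ext^i_{\Lambda[\Proj_\Lambda]}(G,H)\simeq\Ext^i_{\mathcal{S}}\big(G^{(N)}(\Lambda^n),H^\dag_n(\Lambda^n)\big),\]
where $H^\dag_n$ is the component of weight $n$ of $H^\dag$.
\end{cor}
\begin{proof}
The category $\Proj_\Lambda$ is torsion-free and $q(N)\ge s+1$. Apply theorem \ref{thm-1} and example \ref{ex-schur}.
\end{proof}

\subsection{Weyl and Schur functors over perfectoid rings}
\begin{proof}[Proof of application \ref{app-weyl}]
The values of $S_\mu$ are finitely generated projective, hence $p$-adically complete. By theorem \ref{thm-3}, we have to compute $\Ext^*_{\Gamma\Proj_k}((W_\lambda)_T,S_\mu)$. By the direct sum formula of \cite{ABW} and the facts recalled in lemma \ref{lm-even}, each graded piece of $(W_\lambda)_T$ is filtered by Weyl functors. So its higher extensions with $S_\mu$ vanish, and its morphisms to $S_\mu$ form a free module whose rank is the multiplicity of $W_\mu$ in the filtration. These multiplicities are read from the character identity $s_\lambda(xy)=\sum_{\mu,\nu}g_{\lambda\mu\nu}s_\mu(x)s_\nu(y)$, with $y=(1,t^2,t^4,\dots)$.
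\end{proof}

\end{document}
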